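# Symplectic 4-manifolds with prescribed fundamental group: sharp bounds from the relators alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the quotient of a closed orientable 3-manifold group by $r$ relators; for example, $G$ may be any group with an $r$-relator finite presentation. For $n\ge1$ and $k\ge 0$ with $r\le 2n-1+k$, we realize $G*\mathbb F_k$ as the fundamental group of a minimal symplectic 4-manifold with $\chi_h=n$ and $c_1^2=0$. The inequality is sharp for all $n$ and $k$. The case $n=1$ strengthens the main theorem of Akhmedov and Zhang on manifolds with $b^+=b_1+1$. We also realize $G$ with Euler characteristic at most $2r+12$, and the coefficient 2 is optimal. The previous bound was $4(g+r)$ plus a constant, where $g$ is the number of generators.

## 1. Introduction

Manifolds are connected and oriented. Four-manifolds are closed unless the context says otherwise. We write $e$ for the Euler characteristic, $\sigma$ for the signature, and
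$$\chi_h=\tfrac14(e+\sigma)=\tfrac12(1-b_1+b^+),\qquad c_1^2=2e+3\sigma .$$
The free group of rank $k$ is $\mathbb F_k$. Let $\mathcal C$ be the class of fundamental groups of minimal symplectic 4-manifolds with $b^+=b_1+1$ and $c_1^2=0$, or equivalently with $(e,\sigma)=(12,-8)$.

### Previous results

Gompf [G] proved that every finitely presented group is the fundamental group of a symplectic 4-manifold. For a presentation with $g$ generators and $r$ relators, the best general bounds I know are the following.

* Baldridge and Kirk [BK1] obtained $\chi_h=g+r+1$, with $c_1^2=0$.
* Yazinski [Y], improving [BK2], obtained $e=10+4(g+r)$. Torres and Yazinski [TY] extended this to $e=e(V)+4(g+r)$ and $\sigma=\sigma(V)$. Here $V$ is any minimal symplectic 4-manifold containing a square-zero symplectic torus with simply connected complement.

Concerning $\mathcal C$, the main theorem of Akhmedov and Zhang [AZ, Theorem 1.1] assumes that $G$ is *dual finite torsion*. This means that $G$ has a finite presentation whose abelianized relators are linearly independent. The theorem then gives some $G'\in\mathcal C$ with $b_1(G')=b_1(G)$ that surjects onto $G$.

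They obtain $G'=G$ for free products of cyclic groups, and state it for presentations with at least as many unused generators as relators [AZ, §3.2]. They suggest that every finitely presented group lies in $\mathcal C$. Earlier, [BK1] realized with $(e,\sigma)=(12,-8)$ the groups $\pi_1(F)/\langle\!\langle x^{-1}\phi_*(x)\rangle\!\rangle$, where $\phi$ is an orientation-preserving diffeomorphism of a closed surface $F$ fixing the base point.

### New results

Let $\rho(G)$ be the least $r$ such that
$$G\cong\pi_1(M)/\langle\!\langle w_1,\dots,w_r\rangle\!\rangle$$
for some closed oriented 3-manifold $M$. Taking $M=\#_g(S^1\times S^2)$ shows that **$\rho(G)$ is at most the number of relators in any finite presentation of $G$.**

**Theorem A.** *Let $n\ge1$ and $k\ge0$. If $\rho(G)\le 2n-1+k$, then $G*\mathbb F_k$ is the fundamental group of a minimal symplectic 4-manifold with $\chi_h=n$ and $c_1^2=0$.*

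With $k=0$, this replaces the bound $\chi_h=g+r+1$ by $\chi_h=\lfloor r/2\rfloor+1$. With $n=1$, it strengthens the Akhmedov–Zhang theorem in three ways.

**Corollary B.**

1. *Every quotient of a closed orientable 3-manifold group by at most one relator lies in $\mathcal C$. In particular one can take $G'=G$ for all closed orientable 3-manifold groups, all one-relator groups, and all one-relator products of finitely many cyclic groups. When $b_1(G)=0$, the manifold has $b^+=1$.*
2. *If $G$ has a finite presentation with $r\geq 1$ relators, then $G*\mathbb F_{r-1}\in\mathcal C$.*
3. *Every finitely generated group $G$, with no further hypothesis, is a quotient of some $G'\in\mathcal C$ with $b_1(G')=b_1(G)$. If $H_1(G;\mathbb Z)$ is torsion-free, the surjection induces an isomorphism on $H_1(\,\cdot\,;\mathbb Z)$.*

Allowing $c_1^2>0$ gives a better bound on the Euler characteristic.

**Theorem C.** *Let $V$ be a symplectic 4-manifold with a square-zero symplectic torus whose complement is simply connected and contains no symplectic $(-1)$-sphere. If $r\ge1$ and $\rho(G)\le r$, then $G$ is the fundamental group of a minimal symplectic 4-manifold with*
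$$e=e(V)+4\lceil r/2\rceil,\qquad \sigma=\sigma(V).$$

The manifold $V$ with $(e,\sigma)=(10,-2)$ from [BK2, Theorem 18] gives $e\le 2r+12$. The one with $(e,\sigma)=(8,0)$ in Baykur's recent preprint [Ba] gives $e\le 2r+10$ with signature zero.

To state sharpness, let $G_r$ be the free product of $r\ge 1$ copies of the perfect group $\langle a,b\mid a^2,b^3,(ab)^7\rangle$. Since $\mathbb Z/2*\mathbb Z/3=\pi_1(\mathbb{RP}^3\#L(3,1))$, we have $\rho(G_r)\le r$.

**Theorem D.** *Let $n\ge 1$ and $k\ge0$. The group $G_r*\mathbb F_k$ is the fundamental group of a symplectic 4-manifold with $\chi_h=n$ if and only if $r\le 2n-1+k$. Every 4-manifold with fundamental group $G_r$ has $e\ge 2r+2$.*

Thus the least $b^+$ of a symplectic 4-manifold with group $G_r$ is exactly $2\lfloor r/2\rfloor+1$. In particular $G_2\notin\mathcal C$. This answers Question 2.5 and the first part of Question 2.11 of [AZ] negatively. I do not decide whether every dual finite torsion group itself lies in $\mathcal C$.

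### Method

We start from a fibered 3-manifold times a circle, as in [BK1], which builds on [G]. There are two new steps.

First, any 3-manifold with one relator can be replaced by a fibered 3-manifold with one transverse knot, without changing the quotient group (§3). This removes the cost of the generators. It is a relative of Harer's theorem that every element of the commutator subgroup of $\pi_1(M)$ is represented by a fibered knot [H]. Harer's theorem combined with [BK1] would give the case of Corollary B(1) in which the relator is null-homologous.

Second, we use a single symplectic sum to impose all the relators (§4). The remaining relators are spliced through its neck into Lagrangian tori of the other summand. The summands are built in §5 from the Kummer construction, and in §6 from surgeries on products of surfaces of the kind used in [FPS, BK2, Y].

## 2. Tools

**Symplectic sum** [G]. The sum of two symplectic 4-manifolds along square-zero symplectic tori of equal area is symplectic, and $e$ and $\sigma$ add. By Usher's theorem [U], the sum is minimal if neither torus complement contains a symplectic $(-1)$-sphere and neither summand is an $S^2$-bundle with the torus as a section.

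**Luttinger surgery** [L, ADK]. Let $\Lambda\subset X$ be a Lagrangian torus and $\lambda\subset\Lambda$ an essential simple closed curve. Surgery on $(\Lambda,\lambda)$ with coefficient 1 changes $X$ only in an arbitrarily small neighborhood of $\Lambda$. The result is symplectic and has the same $e$ and $\sigma$. Its fundamental group is
$$\pi_1(X\setminus\Lambda)/\langle\!\langle\mu\lambda'\rangle\!\rangle,$$
where $\mu$ is the meridian and $\lambda'$ is the Lagrangian push-off. The surgery preserves minimality [HL, Proposition 3.1]. Once $\mu$ is known to be trivial, the surgery kills every push-off of $\lambda$, so framings will not matter.

**Dual tori.** Suppose a torus meets a deleted 2-complex transversely in one point. The meridian at that point is conjugate to the commutator of two standard generators of the punctured torus. It is therefore trivial in any quotient group in which one of these generators is trivial. This deduction involves only free homotopy classes, so it does not depend on base paths.

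## 3. Making the 3-manifold fibered

**Proposition 1.** *Let $q\geq0$ and $\rho(G)\le q+1$. There exist*

* *a closed 3-manifold $Y$ fibering over $S^1$, with connected fibers of positive genus,*
* *a knot $K\subset Y$ transverse to the fibers, and*
* *simple closed curves $\gamma_1,\dots,\gamma_q$ in one fiber,*

*such that $G\cong\pi_1(Y)/\langle\!\langle K,\gamma_1,\dots,\gamma_q\rangle\!\rangle$.*

**Proof.** Write $G=\pi_1(M)/\langle\!\langle w_0,\dots,w_q\rangle\!\rangle$, adding trivial relators if necessary.

*Step 1. We may assume there is an epimorphism $f:\pi_1(M)\to\mathbb Z$ with $f(w_0)\neq0$ and $f(w_i)=0$ for $i\ge1$.*

Represent $w_0$ by a knot with exterior $E$. The map $H_1(\partial E;\mathbb Q)\to H_1(E;\mathbb Q)$ has rank one. So there is an epimorphism $f:\pi_1(E)\to\mathbb Z$ that is nonzero on $\pi_1(\partial E)$. Fill $E$ along the slope on which $f$ vanishes. This gives a closed manifold $M'$ to which $f$ descends, and $f$ is nonzero on the core $w_0'$ of the filling. Moreover
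$$\pi_1(M')/\langle\!\langle w_0'\rangle\!\rangle=\pi_1(E)/\langle\!\langle\pi_1(\partial E)\rangle\!\rangle=\pi_1(M)/\langle\!\langle w_0\rangle\!\rangle .$$
Replace $(M,w_0)$ by $(M',w_0')$, and lift the other relators from this quotient. Permutations and the moves $w_i\mapsto w_iw_j^{\pm1}$ for $i\ne j$ preserve the normal closure of the relators. The Euclidean algorithm now gives the claim.

*Step 2. A surface containing the other relators.*

Represent the $w_i$ by disjoint knots $K_i$. The primitive class dual to $f$ is represented by a connected closed oriented surface [MP]. Add tubes along arcs of the $K_i$ to cancel adjacent intersection points of opposite sign. The surface then misses $K_1,\dots,K_q$ and meets $K_0$ in a nonempty set of points, all of the same sign.

For each $i\ge1$, join the boundary of a thin tubular neighborhood of $K_i$ to the surface by a tube. Add a trivial handle to ensure positive genus. The resulting connected surface contains disjoint simple closed curves $\gamma_i$ homotopic to $K_i$ in $M$.

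Now let $E$ be the exterior of $K_0$, and let $F_0$ be the part of the surface in $E$. For any compact 3-manifold $E'$ with torus boundary and marked curves $\gamma_i$, put
$$\mathcal G(E')=\pi_1(E')/\langle\!\langle\pi_1(\partial E'),\gamma_1,\dots,\gamma_q\rangle\!\rangle .$$
Then $\mathcal G(E)=G$.

We measure surgery coefficients of curves in a fiber relative to the framing given by the fiber. Say that $E'$ has *type $\ell$* if it is obtained from a fibered manifold $E_0$, with connected fibers of positive genus, by 0-surgery on simple closed curves $\beta_1,\dots,\beta_\ell$ in distinct fibers, and the $\gamma_i$ are simple closed curves in one further fiber.

*Step 3. The manifold $E$ has type $\ell$ for some $\ell$.*

Cutting $E$ along $F_0$ gives a connected cobordism from $F_0$ to $F_0$. Its side boundary is a product, because all intersections with $K_0$ have the same sign. Choose a handle decomposition consisting of 1-handles followed by 2-handles. By an Euler characteristic count there is the same number $\ell$ of each.

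Let $S$ be the middle level. Then $E$ cut along $S$ is a union of two pieces glued along $F_0$, each obtained from $F_0\times I$ by attaching $\ell$ one-handles. Since $F_0$ is connected, we can isotope the feet of the handles to be the same on both sides and to miss the $\gamma_i$. So $E$ cut along $S$ is the double of one piece along $F_0$.

This double is the result of 0-surgery on $S\times[-1,1]$ along the curves $\beta_j\times\{0\}$, where the $\beta_j\subset S$ are the belt circles of the handles. Indeed, that surgery compresses $S\times\{0\}$ along the $\beta_j$ from both sides. Regluing the two copies of $S$ exhibits $E$ as 0-surgery on a mapping torus $E_0$. The curves $\beta_j$ and $\gamma_i$ are disjoint and lie in one fiber. Push the $\beta_j$ into distinct nearby fibers.

*Step 4. If $E$ has type $\ell\ge1$, there is an $E'$ of type $\ell-1$ with $\mathcal G(E')\cong\mathcal G(E)$.*

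Let $\pi:E_0\to\mathbb R/\mathbb Z$ be the fibration, with $\beta=\beta_\ell\subset\pi^{-1}(0)$. Choose a simple closed curve $m\subset\partial E_0$ transverse to the fibers. Choose an annular neighborhood $A=(\mathbb R/\mathbb Z)\times I\subset\partial E_0$ of $m$ on which $\pi(\theta,u)=d\theta$, for an integer $d\geq1$.

Consider two fibered knots $J\subset S^3$. Each has an exterior $E_J$, a fibration $\pi_J:E_J\to\mathbb R/\mathbb Z$, and a curve $a\subset\pi_J^{-1}(0)$ that is unknotted in $S^3$:

* $J$ is the unknot and $a$ is a small circle in its disc fiber;
* $J$ is a trefoil and $a$ is the core of one of the two Hopf bands in its fiber.

Let $\epsilon_J$ be the linking number of $a$ with its push-off in the fiber. It is $0$ in the first case and $\pm1$ in the second.

Glue $E_J$ to $E_0$ by identifying a meridional annulus in $\partial E_J$ with $A$, so that $\pi_J=\theta$ on $A$. The maps $\pi$ and $d\cdot\pi_J$ combine to a fibration of $E_0\cup_AE_J$. Its fiber is the old fiber with $d$ copies of the fiber of $J$ attached along boundary arcs, so it is connected.

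Let $\beta_J$ be a band sum of $\beta$ and $a$ within the fiber over $0$. Use a band that crosses $A$ once, at $\theta=0$, and whose part in $E_0$ is independent of $J$. Define $E(J)$ by doing $(-\epsilon_J)$-surgery on $\beta_J$ and 0-surgery on $\beta_1,\dots,\beta_{\ell-1}$.

For the unknot, $E(J)\cong E$. For the trefoil, the surgery on $\beta_J$ has coefficient $\pm1$, so it just changes the monodromy by a Dehn twist. In that case $E(J)$ has type $\ell-1$. It remains to show that $\mathcal G(E(J))$ is the same in both cases.

Fill $E_0\cup_AE_J$ along the slope $m$, and call the core $K_J$. The annulus $A$ and two meridian discs of the filling form a sphere. This sphere bounds a ball $B\supset E_J$, and nothing outside $B$ depends on $J$. The group $\mathcal G(E(J))$ is the fundamental group of the complement of $\beta_1\cup\dots\cup\beta_{\ell-1}\cup\beta_J$ in the filled manifold, modulo the surgery slopes, $K_J$, and the $\gamma_i$.

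Since $a$ is unknotted, $\beta_J\cap B$ is an unknotted arc. Hence
$$\pi_1(\partial B\setminus\beta_J)\longrightarrow\pi_1(B\setminus\beta_J)$$
is an isomorphism of infinite cyclic groups. By van Kampen's theorem, the group of the link complement is the group of its part outside $B$, and so is independent of $J$. Only two of the relators enter $B$. We compare each with a fixed arc in $\partial B$.

* The arc $K_J\cap B$, together with the arc $\theta=1/2$ on $\partial B$, bounds a fiber surface of $J$. This surface misses $\beta_J$. So the loop formed by the two arcs is null-homologous, and hence null-homotopic, in $B\setminus\beta_J$.
* Represent the surgery slope of $\beta_J$ by the fiber push-off with $-\epsilon_J$ twists inserted inside $B$. Close up its arc in $B$, and the arc $\beta_J\cap B$, by short parallel arcs on $\partial B$. The resulting loops have linking number $\epsilon_J-\epsilon_J=0$. So the arc of the surgery slope is homotopic in $B\setminus\beta_J$, relative to its endpoints, to its short closing arc.

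Both relators are therefore independent of $J$. This proves Step 4.

By induction we obtain a fibered $E'$ with $\mathcal G(E')\cong G$. Fill it along the boundary slope of its fibers. The fibration extends over the closed manifold $Y$, the core $K$ is transverse to it, and $\pi_1(Y)/\langle\!\langle K,\gamma_1,\dots,\gamma_q\rangle\!\rangle=\mathcal G(E')$. ∎

## 4. Imposing many relators with one sum

Suppose the circle acts freely and symplectically on an open subset of a symplectic 4-manifold, with generator $\partial_s$ and quotient $N$. Then $\iota_{\partial_s}\omega$ descends to a closed nowhere-zero 1-form $\alpha$ on $N$. We call the integral surfaces of $\ker\alpha$ *leaves*. The preimage of an embedded circle in $N$ is a Lagrangian torus if the circle lies in a leaf. It is a square-zero symplectic torus if the circle is transverse to the leaves.

**Definition.** A *$q$-receptor* is a symplectic 4-manifold $Z$ together with

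* an open subset $N\times S^1$ on which $\omega$ is invariant under rotation of $S^1$,
* an embedded circle $\tau\subset N$ transverse to the leaves, and
* a finite connected graph $\Theta$ in a leaf, with $b_1(\Theta)=q$, meeting $\tau$ in a single vertex $p$.

Put $T=\tau\times S^1$ and $\Gamma=(\tau\cup\Theta)\times S^1$. We require the following.

**(R1)** The map $\pi_1(\Gamma)\to\pi_1(Z)$ is trivial.

**(R2)** For the edges $e_1,\dots,e_q$ outside some maximal tree of $\Theta$, the meridians of the annuli $e_j\times S^1$ are null-homotopic in $Z\setminus\Gamma$. So is the meridian of $T$.

**(R3)** There is no symplectic $(-1)$-sphere in $Z\setminus T$.

**Proposition 2.** *If $Z$ is a $q$-receptor and $\rho(G)\le q+1$, then there is a minimal symplectic 4-manifold $X$ with*
$$\pi_1(X)\cong\pi_1(Z)*G,\qquad e(X)=e(Z),\qquad\sigma(X)=\sigma(Z).$$

**Proof.** Take $Y$, $K$ and $\gamma_1,\dots,\gamma_q$ from Proposition 1. Let $\pi:Y\to S^1$ be the fibration and $F$ the fiber containing the $\gamma_j$. Give $Y\times S^1$ Thurston's symplectic form $\omega_F+d\pi\wedge ds$, where $\omega_F$ is a closed 2-form on $Y$ that is positive on the fibers [Th]. The leaves are the fibers, and $T_Y=K\times S^1$ is symplectic. Rescale the form so that $T_Y$ and $T$ have the same area $A$.

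Fix a small meridian $\mu_j$ at the middle of each $e_j\times S^1$, and a null-homotopy of $\mu_j$ in $Z\setminus\Gamma$. By compactness, there is a regular neighborhood $\nu$ of $\tau\cup\Theta$ such that $\nu\times S^1$ misses all these null-homotopies. Every construction on the $Z$ side will take place in $\nu\times S^1$.

*The sum.* By the equivariant symplectic neighborhood theorem, $T$ and $T_Y$ have invariant neighborhoods
$$\bigl(T^2\times D_\varepsilon,\ A\,dt\wedge ds+R\,dR\wedge d\varphi\bigr),$$
where $(R,\varphi)$ are polar coordinates on the disc and the action is generated by $\partial_s$. Remove the two tori, and identify the punctured neighborhoods by the symplectomorphism
$$(t,s,R,\varphi)\longmapsto\bigl(t,s,\sqrt{\varepsilon^2-R^2},-\varphi\bigr).$$
This gives a symplectic sum $X_0$ with the same $e$ and $\sigma$ as $Z$. It is minimal by Usher's theorem: $Y\times S^1$ is aspherical, (R3) holds, and by (R1) the torus $T$ is not a section of an $S^2$-bundle.

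By (R1) and (R2), $\pi_1(Z\setminus T)=\pi_1(Z)$, and the fundamental group of the gluing 3-torus maps trivially to it. Van Kampen's theorem gives
$$\pi_1(X_0)=\pi_1(Z)*\bigl(\pi_1(Y)/\langle\!\langle K\rangle\!\rangle\bigr).\tag{1}$$

*The Lagrangian tori.* The gluing is equivariant. So an open subset of $X_0$ carries a free symplectic circle action, with quotient $\widehat N=(N\setminus\tau)\cup(Y\setminus K)$. In the neck the leaves are the annuli $t=\text{const}$. Choose the origins of $t$ so that $p$ corresponds to a point $p'\in K\cap F$. Then the leaf containing $\Theta$ is joined to $F$ by one such annulus.

For each $j$, choose a simple closed curve $\delta_j$ through $p$ in the leaf of $\Theta$. It should run once along the middle of $e_j$ and otherwise stay in a thin disc neighborhood of the maximal tree. Isotope each $\gamma_j$ in $F$ so that it passes through $p'$ and misses the other points of $K\cap F$. This does not change its conjugacy class in $\pi_1(Y)$. Curves with different indices are allowed to intersect.

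Take $\varepsilon$ so small that removing the $\varepsilon$-discs about $p$ and $p'$ turns each $\delta_j$ and each $\gamma_j$ into an arc. Join the ends of these two arcs by two disjoint arcs across the annulus. This gives a simple closed curve $\widehat\gamma_j$.

All the $\widehat\gamma_j$ lie in a compact embedded piece of one leaf of $\widehat N$. The flow of a vector field $v$ with $\alpha(v)=1$ preserves $\alpha$. Flowing the $\widehat\gamma_j$ for distinct small times therefore makes them disjoint and keeps each in a leaf. Their preimages are disjoint Lagrangian tori $\Lambda_1,\dots,\Lambda_q\subset X_0$.

*The surgeries.* The circle $\mu_j$ is a meridian of $\Lambda_j$, and its chosen null-homotopy misses every $\Lambda_i$. Hence
$$\pi_1\Bigl(X_0\setminus\bigcup_i\Lambda_i\Bigr)=\pi_1(X_0).$$

Let $\lambda_j\subset\Lambda_j$ be a section over $\widehat\gamma_j$. The gluing 3-torus cuts $\lambda_j$ into two arcs. Close each by a path in the 3-torus. The loop on the $Z$ side lies in $\nu\times S^1$, so it is trivial by (R1). The other loop represents a conjugate of $\gamma_j^{\pm1}$ in the second factor of (1).

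Luttinger surgery on all the pairs $(\Lambda_j,\lambda_j)$ therefore gives a minimal symplectic manifold $X$, with the same $e$ and $\sigma$, such that
$$\pi_1(X)=\pi_1(Z)*\bigl(\pi_1(Y)/\langle\!\langle K,\gamma_1,\dots,\gamma_q\rangle\!\rangle\bigr)=\pi_1(Z)*G.\qquad∎$$

## 5. Proof of Theorem A

By Proposition 2, it suffices to prove the following.

**Proposition 3.** *For $n\ge1$ and $k\ge0$ there is a $(2n-2+k)$-receptor $Z$ with $\pi_1(Z)=\mathbb F_k$, $e(Z)=12n$ and $\sigma(Z)=-8n$.*

**Proof.** *The elliptic surface.* Let $C$ be a closed surface of genus $k$. Choose standard curves $x_i,y_i$ for $1\le i\le k$, disjoint except that $x_i$ crosses $y_i$ once. Let $y_i'$ be a parallel copy of $y_i$. In a disc $\Delta$ disjoint from these curves, choose $2n$ points $z_0,z_1,\dots,z_{2n-2},z_\infty$.

Let $\Sigma\to C$ be the double cover branched at these points and trivial over $C\setminus\Delta$. Let $\iota$ be its involution. Give $\Sigma\times T^2$ the sum of an $\iota$-invariant area form and $dt\wedge ds$, where $t,s\in\mathbb R/\mathbb Z$. Put
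$$Q_0=(\Sigma\times T^2)\big/\bigl((\zeta,t,s)\sim(\iota\zeta,-t,-s)\bigr).$$

This orbifold has $8n$ singular points modeled on $\mathbb C^2/\pm1$. Resolve them by $(-2)$-spheres, using symplectic cuts [Le] in arbitrarily small neighborhoods. The result $Q$ is diffeomorphic to a relatively minimal elliptic surface over $C$, with $2n$ fibers of type $I_0^*$ and no other singular or multiple fibers. Thus $e(Q)=12n$ and $\sigma(Q)=-8n$. By the canonical bundle formula, $w_2(Q)$ is dual to a multiple of the fiber class [BHPV, Chapter V].

The resolution replaces cones by simply connected neighborhoods with the same boundary. So we may compute fundamental groups in $Q_0$. By choosing a sheet, we identify the part of $Q_0$ over $C\setminus\Delta$ with $(C\setminus\Delta)\times T^2$.

*The graph.* For $1\le j\le 2n-2$, choose a smooth arc in $\Delta$ from $z_0$ through $z_j$ to $z_\infty$. Take these arcs disjoint except at their ends. Let $v_j$ be the half from $z_0$ to $z_j$, and let $u_j$ be the half from $z_j$ to $z_\infty$. Their preimages $\tilde v_j,\tilde u_j\subset\Sigma$ are circles. The circle $\tilde v_j$ crosses $\tilde u_j$ once and misses the other $\tilde u_i$.

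Join $z_\infty$ by an arc to each $y_i$, and by one more short arc to a new point $\bar p$. Choose these arcs to miss one another, all the other curves and arcs, and the branch points, except at the stated endpoints. Let $\bar\Theta\subset C$ be the union of these arcs, the $u_j$, and the $y_i$. It is a tree with the $k$ loops $y_i$ attached. So $C\setminus\bar\Theta$ is connected, and it contains $z_0$.

Let $\Theta_0\subset\Sigma$ consist of

* the circles $\tilde u_j$,
* one lift of each $y_i$ together with its arc, and
* one lift of the short arc, ending at a point $p_0$.

This graph is connected and has $b_1=2n-2+k$. It does not contain $\iota p_0$. In $\Sigma\times S^1_t$ put
$$\tau=\{p_0\}\times S^1_t,\qquad \Theta=\Theta_0\times\{1/4\}.$$
The set $\tau\cup\Theta$ is disjoint from its image under $(\zeta,t)\mapsto(\iota\zeta,-t)$. So it has a neighborhood $N$ such that $N\times S^1_s$ embeds in $Q$. There $\alpha=-dt$, so $\tau$ is transverse and $\Theta$ lies in a leaf. The torus $T$ is the fiber over $\bar p$, and $\Gamma$ projects onto $\bar\Theta$.

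Define $Z$ by Luttinger surgery on the $k$ Lagrangian tori
$$L_i=y_i'\times S^1_t\times\{1/4\}$$
along the curves $y_i'\times\{(0,1/4)\}$. These tori miss $\Gamma$, and after shrinking $N$ the surgeries miss $N\times S^1$.

*Condition (R2).* Put $D=\Gamma\cup\bigcup_i L_i$. We make five observations.

(a) The $s$-circle at $t=0$ over a point of $C$ misses $D$ if that point lies outside $\{\bar p\}\cup\bigcup_i y_i'$. The $t$-circle at $s=0$ misses $D$ if the point lies outside $\bar\Theta$. Both sets of allowed points are connected and contain $z_0$. Over $z_0$, each of the two circles folds onto an arc in $Q_0$. Hence all these circles are null-homotopic in $Q_0\setminus D$.

(b) The involution acts on the torus $\tilde v_j\times S^1_t\times\{0\}$ by a reflection in each factor, so its image in $Q_0$ is a sphere. Upstairs, this torus meets the preimage of $D$ only in the two points over $z_j$ with $t=\pm1/4$, and the involution exchanges them. So the sphere meets $D$ once, transversely, in $\tilde u_j\times\{1/4\}\times S^1_s$. The meridian of the edge $\tilde u_j$ is therefore trivial in $Q_0\setminus D$.

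(c) The torus $x_i\times S^1_t\times\{0\}$ meets $D$ once, in the part of $\Gamma$ over $y_i$. It contains a $t$-circle that is trivial by (a). So the meridian of the edge over $y_i$ is trivial in $Q_0\setminus D$.

(d) The torus $x_i\times\{0\}\times S^1_s$ meets $D$ once, in $L_i$. It contains an $s$-circle that is trivial by (a). So the meridian of $L_i$ is trivial in $Q_0\setminus D$. Within the locus $t=0$, the loop $y_i\times\{(0,0)\}$ is homotopic in $Q_0\setminus D$ to a push-off of the surgery curve. It is therefore null-homotopic in $Z\setminus\Gamma$.

(e) The image of $\Sigma\times\{(0,0)\}$ is a section of $Q_0\to C$. It meets $D$ once, in $T$. So the meridian of $T$ is conjugate to $\prod_i[x_i,y_i]$, for suitably based loops on the punctured section. By (d) it is trivial in $Z\setminus\Gamma$.

Observations (b), (c) and (e) prove (R2).

*The group, and condition (R1).* The group $\pi_1(Q)$ is generated by loops in the union of the regular fibers. It is therefore generated by loops in the section and by the two fiber circles. The fiber circles are trivial by (a), so the projection induces $\pi_1(Q)\cong\pi_1(C)$. By (d),
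$$\pi_1(Z)=\pi_1(C)/\langle\!\langle y_1,\dots,y_k\rangle\!\rangle=\mathbb F_k.$$
Loops in $\Gamma$ project into $\bar\Theta$, so they die in this group.

*Condition (R3).* A class in $H_2(Q)$ with zero intersection with $T$ has even square, by the description of $w_2$. If $k=0$, then $Z=Q$ and (R3) follows. If $k>0$, every sphere in $Q$ maps to $C$ with degree zero, and so has zero intersection with $T$. Hence $Q$ is minimal, and so is $Z$. ∎

## 6. Proof of Theorem C

Take $h=\lceil r/2\rceil+1$ in the next proposition. Then $r\le 2h-2$, and Proposition 2 gives Theorem C.

**Proposition 4.** *For $V$ as in Theorem C and $h\ge2$, there is a simply connected $(2h-3)$-receptor $Z$ with $e(Z)=e(V)+4(h-1)$ and $\sigma(Z)=\sigma(V)$.*

**Proof.** *Curves and forms.* A *handle* is the torus $\mathbb R^2/\mathbb Z^2$, with coordinates $(x,y)$, minus a very small disc centered at $(\frac12,\frac12)$. It contains the curves
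$$a=\{y=0\},\quad a'=\{y=0.1\},\quad a''=\{y=0.2\},\quad b=\{x=0\},\quad b'=\{x=0.1\}.$$
Build the genus $h$ surface $\Sigma_h$ from a holed sphere and $h$ handles, and index the curves by their handles. Build $\Sigma_2$ in the same way, writing $c,d$ in place of $a,b$. On the first handle of $\Sigma_2$, write $(s,t)$ in place of $(x,y)$.

Define a closed 1-form $\eta$ on $\Sigma_h$, supported in the first handle, as follows. Away from the hole it equals $dx$. Near the hole it equals $d\bigl(\chi\cdot(x-\frac12)\bigr)$, where $\chi$ is a cutoff function that vanishes near the boundary and equals 1 at distance at least $0.1$ from $(\frac12,\frac12)$. Note that $\eta$ restricts to zero on the line $x=\frac12$. Define $\xi$ on $\Sigma_2$ in the same way from $ds$.

Choose area forms $\omega_1$ and $\omega_2$ on the two surfaces, with $\omega_2=ds\wedge dt$ on the first handle. On $P=\Sigma_h\times\Sigma_2$ put
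$$\omega=\omega_1+\omega_2+\eta\wedge\xi .$$
This form is symplectic, since $\omega^2=2\omega_1\wedge\omega_2$. On $\Sigma_h\times\{|t|<0.3\}\times S^1_s$ it is invariant under rotation of $s$, and $\alpha=dt-\eta$.

*The graph.* In each handle, join the origin to the hole along the diagonal in the direction $(-1,-1)$. Join these segments by a star in the holed sphere. In each of $\Sigma_h$ and $\Sigma_2$ this gives a *base tree*, which contains the origins and misses all primed curves.

In $\Sigma_h$ take the following arcs:

* the line $y=\frac12$ in each of the handles $2,\dots,h$;
* the line $x=\frac12$ in each of the handles $3,\dots,h$;
* in the first handle, the segment of $x=\frac12$ from $a_1''$ up to the hole.

The holed sphere cut along the star is a disc. In this disc, join all the ends of these arcs that lie on the holes to one new vertex, by arcs with disjoint interiors. The resulting graph $\Theta_0$ is a bouquet of $2h-3$ loops with a tail ending on $a_1''$. It misses the base tree, and $\eta$ vanishes along its edges.

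At the level $t=0.1$, take $\tau=a_1''$ and $\Theta=\Theta_0$. Then $\tau$ is transverse to the leaves, $\Theta$ lies in a leaf, and
$$T=a_1''\times c_1',\qquad\Gamma=(a_1''\cup\Theta_0)\times c_1'.$$

*The manifold.* Rescale the form on $V$, and sum $V$ with $P$ along the symplectic torus $T'=a_1'\times c_1'$. Then do Luttinger surgery on the tori in the following table. In each row, the surgery curve is the factor parallel to the curve in the second column.

| Torus | Curve killed | Dual torus | Factor of the dual already trivial |
|---|---|---|---|
| $b_1'\times c_1''$ | $b_1$ | $a_1\times d_1$ | $a_1$ |
| $a_1'\times c_2'$ | $c_2$ | $b_1\times d_2$ | $b_1$ |
| $a_1''\times d_2'$ | $d_2$ | $b_1\times c_2$ | $b_1$ |
| $a_i'\times c_2'$, $i\ge2$ | $a_i$ | $b_i\times d_2$ | $d_2$ |
| $b_i'\times c_2''$, $i\ge2$ | $b_i$ | $a_i\times d_2$ | $d_2$ |
| $a_2'\times d_1'$ | $d_1$ | $b_2\times c_1$ | $c_1$ |

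Each surgery torus is Lagrangian, because $\eta$ vanishes on its first factor or $\xi$ vanishes on its second. Let $D$ be the union of $\Gamma$, $T'$ and the surgery tori. Two products meet only if both pairs of factors meet. The coordinates then show that these pieces of $D$ are pairwise disjoint. They also show that each listed dual torus meets $D$ in exactly one point, transversely, on the torus in its row.

Call the result $Z$, and take $N$ to be a thin neighborhood of $\tau\cup\Theta$. The manifold $Z$ has the stated $e$ and $\sigma$. It is minimal by §2, since $P$ is aspherical and $V$ is simply connected with no symplectic $(-1)$-sphere off its torus. So (R3) holds.

*The group.* The group $\pi_1(Z\setminus\Gamma)$ is a quotient of $\pi_1(P\setminus D)$. Let $\Omega_1\subset\Sigma_h$ be the component, containing the base tree, of the complement of $\Theta_0$ and the primed curves used in $D$. Let $\Omega_2\subset\Sigma_2$ be the corresponding component of the complement of the primed curves. Both $\Sigma_h\times\Omega_2$ and $\Omega_1\times\Sigma_2$ miss $D$. So each curve in either factor defines a free homotopy class in $P\setminus D$, and parallel curves define the same class.

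Each factor of $T'$ or of a surgery torus can be reached from the origin of its handle by a path in $\Omega_1$ or $\Omega_2$. To do so, follow the unprimed curve that crosses it, forwards for a singly primed curve and backwards for a doubly primed one. Thus the factor circles of these tori have push-offs in the classes just defined. The factor circles through the origins on the dual tori also represent these classes.

The sum with $V$ kills $a_1$, $c_1$ and the meridian of $T'$. Now go down the table. In each row, the curve in the last column is already trivial in $\pi_1(Z\setminus\Gamma)$. The dual torus shows that the meridian is trivial, and the surgery then kills the curve in the second column.

Hence all the $a_i,b_i,c_j,d_j$ are trivial in $\pi_1(Z\setminus\Gamma)$, as are the meridians of $T'$ and of the surgery tori. It follows that $\pi_1(Z)$ is a quotient of $\pi_1(P)$ in which all the generators die. So $Z$ is simply connected, which gives (R1).

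Finally, the tori $b_i\times d_1$ for $i\ge2$ and $a_i\times d_1$ for $i\ge3$ each meet $D$ once, over the corresponding loop of $\Theta_0$. So the meridians of all $2h-3$ loops are trivial in $Z\setminus\Gamma$. The torus $b_1\times d_1$ meets $D$ exactly twice, once in $T$ and once in $T'$. Its factor circles and the meridian of $T'$ are trivial, so the meridian of $T$ is trivial too. This proves (R2). ∎

## 7. Corollary B and sharpness

**Proof of Corollary B.** Parts (1) and (2) are Theorem A with $n=1$, taking $k=0$ and $k=r-1$ respectively. For the examples in (1), note that a finite free product of cyclic groups is the fundamental group of a connected sum of lens spaces and copies of $S^1\times S^2$.

For (3), choose a surjection $\mathbb F_g\to G$. Choose words in its kernel whose abelianizations form a basis of $\ker(\mathbb Z^g\to H_1(G))$. Let $W$ be an oriented 4-dimensional handlebody with one 0-handle, $g$ one-handles, and 2-handles attached along these words. Then $\pi_1(W)$ surjects onto $G$, this map induces $H_1(W)\cong H_1(G)$, and $H_2(W)=0$.

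Put $M=\partial W$. Since $W$ is built from $M$ using handles of index at least 2, the map $\pi_1(M)\to\pi_1(W)$ is onto. The kernel of $H_1(M)\to H_1(W)$ is
$$H_2(W,M)\cong H^2(W)\cong\operatorname{Tors}H_1(G).$$
By (1), the group $G'=\pi_1(M)$ lies in $\mathcal C$, and it has the required properties. ∎

**Proof of Theorem D.** Existence is Theorem A. The lower bounds use the standard cohomological method that goes back to Hausmann and Weinberger [HW].

The $(2,3,7)$ triangle group acts properly on the hyperbolic plane with quotient $S^2$. So it has the real cohomology of $S^2$. Hence $H^2(G_r;\mathbb R)=\mathbb R^r$ and $H^4(G_r;\mathbb R)=0$.

Suppose $G_r$ is a retract of $\pi_1(X)$. Then both maps in
$$H^2(G_r;\mathbb R)\to H^2(\pi_1X;\mathbb R)\to H^2(X;\mathbb R)$$
are injective, and the cup product vanishes on the image of their composite. The intersection form of $X$ thus has an isotropic subspace of dimension $r$. So $b^+(X)\ge r$ and $b^-(X)\ge r$.

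If $\pi_1(X)=G_r*\mathbb F_k$, then $b_1(X)=k$, and so $r\le b^+(X)=2\chi_h(X)-1+k$. If $k=0$, then also $e(X)=2+b^++b^-\ge 2r+2$. ∎

**Remarks.**

1. The proof shows that $G_2$ is not a retract of the fundamental group of any 4-manifold with $b^+=1$. So the surjection in Corollary B(3) cannot in general be made an isomorphism, or even split.

2. The bounds remain nearly sharp when $r$ counts the relators of an ordinary presentation. Take an aspherical presentation with two generators and $r$ relators, such as a $C'(1/6)$ presentation without proper powers [LS]. Then $b_2(G)-b_1(G)=r-2$ and $H^4(G;\mathbb R)=0$. The same argument gives $\chi_h\ge\lfloor r/2\rfloor$ and $e\ge2r-2$ for every symplectic 4-manifold with this group. Theorems A and C provide manifolds with $\chi_h=\lfloor r/2\rfloor+1$ and with $e\le 2r+12$, respectively.
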